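\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{pbm}[thm]{Problem}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\OA}[1]{{\mathcal{O}}_{#1}}
\newcommand{\OI}{\OA{\infty}}
\newcommand{\card}{{\mathrm{card}}}

\title[Equivariant semiprojectivity by lifting isometries]
{Equivariant semiprojectivity by lifting invariant isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Phillips' theorem
that equivariant semiprojectivity holds for:
\begin{itemize}
\item
Every action of a compact group on a finite dimensional C*-algebra.
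\item
Every quasifree action of a compact group on $\OA{d}$ or~$E_d,$
with $d$ finite.
\item
Every quasifree action of a finite group on~$\OI.$
\end{itemize}
All three parts rest on lifting an invariant isometry,
by averaging and polar decomposition.
There is no iterative correction of approximate homomorphisms
or cocycles, and no K-theory.
We also answer Phillips' question about quasifree actions
of infinite compact groups on~$\OI.$
\end{abstract}

\maketitle

Semiprojectivity of a C*-algebra is usually proved
by lifting its generators
and repairing the relations with functional calculus;
see~\cite{Bl1} and~\cite{Lr}.
The equivariant version was introduced by Phillips in~\cite{Ph}
and developed further in~\cite{PST}.
The main result of~\cite{Ph} is that it holds
for the three classes of actions listed in the abstract
(Theorem~2.6, Theorem~3.11 with Corollary~3.12, and Theorem~4.16 there).
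The difficulty is that averaging over the group spoils the relations,
while repairing the relations one at a time spoils equivariance.

In this paper we prove all three statements,
in their original generality.
We encode the homomorphism to be lifted in a single matrix
which is an isometry and is fixed by the group.
Functional calculus preserves fixed point algebras,
so the difficulty does not arise.
For a Cuntz algebra the matrix is the row of generators.
For a homomorphism $\varphi$ from a finite dimensional algebra~$A,$
it is the column with entries $\varphi (b)^*,$
as $b$ runs through a suitable orthonormal basis of~$A.$

For comparison,
the proof in~\cite{Ph} for finite dimensional algebras
starts from a nonequivariant lift,
averages it to get an approximate representation of the unitary group,
and corrects this by an infinite iteration.
A second iteration, for cocycles, handles $\OA{d}$ and~$E_d.$
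The only other approach to the finite dimensional case that we know of
is through Johnson's theorem on almost multiplicative maps~\cite{Jh},
which is also proved by iteration;
Chirvasitu~\cite{Cv} has given an equivariant version for bundles.
For~$\OI,$ the proof in~\cite{Ph} uses outerness of the action,
theorems on simplicity and pure infiniteness of crossed products,
Pimsner's computation of equivariant KK-theory,
and Cuntz's theorems on K-theory of purely infinite simple algebras.
We replace these by one explicit rotation.

No result of~\cite{Ph} is assumed here,
and neither is nonequivariant semiprojectivity of the algebras involved.
The ideas we borrow are credited in the sections which use them.
We do not revisit the results of~\cite{Ph}
on tensor products, stable relations, or gradings.

Section~\ref{Sec:Basic} gives the definition and the lifting lemma.
Sections \ref{Sec:FD} and~\ref{Sec:Cuntz},
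which are independent of each other,
apply the lemma to finite dimensional algebras
and to $\OA{d}$ and~$E_d.$
Section~\ref{Sec:OI} treats~$\OI,$
and ends with two actions of the circle
which settle Problem~4.17 of~\cite{Ph} and the test case proposed there.

\section{Definitions and a lifting lemma}\label{Sec:Basic}

Throughout, $G$ is a compact group.
A \emph{$G$-algebra} is a C*-algebra with a continuous action of~$G,$
and a \emph{$G$-Hilbert space} is a Hilbert space
with a strongly continuous unitary representation of~$G.$
All actions are written $x \mapsto g \cdot x.$
Scalar products are linear in the second variable.

\begin{dfn}[Definition~1.1 of~\cite{Ph}]\label{D:Sj}
A unital $G$-algebra $A$ is \emph{equivariantly semiprojective}
if it has the following property.
Let $J_0 \subset J_1 \subset \cdots$ be invariant ideals
in a unital $G$-algebra~$C,$
and put
\[
C_n = C / J_n
\qquad {\mbox{and}} \qquad
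C_{\infty} = C \big/ \, {\overline{\textstyle{\bigcup_n} J_n}}.
\]
Then every unital equivariant homomorphism $A \to C_{\infty}$
lifts, for some finite~$n,$
to a unital equivariant homomorphism $A \to C_n.$
\end{dfn}

From now on, $C_n$ and $C_{\infty}$ always have this meaning.

\begin{ntn}\label{N:Mat}
Let $H$ and $K$ be finite dimensional $G$-Hilbert spaces.
The group acts by conjugation
on the space $L (H, K)$ of linear maps from $H$ to~$K.$
We write $L (K) = L (K, K),$
and identify $L (\C, K)$ with~$K,$
the action on $\C$ being trivial.
For a unital $G$-algebra~$B,$
we give $L (H, K) \otimes B$ the diagonal action.
After choosing orthonormal bases,
its elements are rectangular matrices over~$B.$
Products and adjoints of invariant matrices are invariant,
and homomorphisms are applied entrywise.
A matrix $v$ is an \emph{isometry} if $v^* v = 1.$
\end{ntn}

\begin{rmk}\label{R:Basic}
We use two standard facts.
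\begin{enumerate}
\item\label{R:Basic-Av}
If $D \to B$ is a surjective equivariant homomorphism
and $X \subset L (H, K)$ is an invariant subspace,
then each invariant element of $X \otimes B$
has an invariant lift in $X \otimes D.$
Indeed, one averages any lift over~$G.$
\item\label{R:Basic-Nm}
For a matrix over~$C_m,$
the norm of its image over $C_n$ converges, as $n \to \infty,$
to the norm of its image over~$C_{\infty}.$
This follows from the definition of the quotient norm.
\end{enumerate}
\end{rmk}

The next lemma is the familiar lifting of projections
and partial isometries, as in~\cite{Bl1},
carried out with invariant elements.

\begin{lem}\label{L:Lift}
Let $H$ and $K$ be finite dimensional $G$-Hilbert spaces.
\begin{enumerate}
\item\label{L:Lift-Pj}
Let $R \subset L (K)$ be an invariant unital C*-subalgebra.
Every invariant projection in $R \otimes C_{\infty}$
lifts to an invariant projection in $R \otimes C_m$ for some~$m.$
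\item\label{L:Lift-Is}
Every invariant isometry $v \in L (H, K) \otimes C_{\infty}$
lifts to an invariant isometry $w \in L (H, K) \otimes C_n$
for some~$n.$
If an invariant projection $q \in L (K) \otimes C_m$
lifting $v v^*$ is given,
we may require that $n \geq m$ and that $w w^*$ be the image of~$q.$
\end{enumerate}
\end{lem}

\begin{proof}
We use Remark~\ref{R:Basic} throughout,
and keep the name of an element when passing to a later quotient.

For~(\ref{L:Lift-Pj}),
choose an invariant selfadjoint lift $h \in R \otimes C_0.$
Over some $C_m$ we have $\| h^2 - h \| < \frac{1}{4},$
so that $\frac{1}{2}$ is not in the spectrum of~$h.$
The spectral projection of $h$ for $\big( \frac{1}{2}, \infty \big)$
is the required lift.

For~(\ref{L:Lift-Is}),
if no $q$ is given, take $m = 0$ and $q = 1.$
Choose an invariant lift $x$ of $v$ over~$C_m.$
Since $q x$ also lifts~$v,$ we may assume $q x = x.$
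Over some $C_n$ we have $\| x^* x - 1 \| < 1.$
Then $w = x (x^* x)^{- 1/2}$ is an invariant isometry which lifts~$v.$
As $q w = w,$ the element $q - w w^*$ is a projection.
If $q$ lifts $v v^*,$ this projection vanishes over~$C_{\infty}.$
After increasing~$n,$ it has norm less than~$1,$ and so is zero.
\end{proof}

\section{Actions on finite dimensional C*-algebras}\label{Sec:FD}

In this section we treat finite dimensional algebras.
We write the given homomorphism
as a compression of the left regular representation.
That representation has scalar entries,
so it is already defined over every~$C_n,$
and only the compression has to be lifted.

Producing a homomorphism
from a projection in the commutant of a dilation
is an idea of Christensen~\cite{Ch};
see the introduction of~\cite{CSSWW} for an account.
Our dilation is built from the separability idempotent, or diagonal,
of the algebra, which also plays a role in~\cite{Jh} and~\cite{Cv}.
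What matters here is that it is a finite matrix and involves no choices.

\begin{ntn}\label{N:Reg}
Let $A = \bigoplus_{l} M_{d (l)}$ be a finite dimensional $G$-algebra,
with matrix units $e_{j, k}^{(l)}.$
For $a \in A,$ let $\lambda (a)$ be left multiplication by $a$ on~$A,$
and let $\tau (a)$ be the trace of the linear map $\lambda (a).$
Then $\tau$ is preserved by all automorphisms of~$A,$
and on $M_{d (l)}$ it is $d (l)$ times the unnormalized trace.
Let $H$ be $A$ with the scalar product
$\langle a, b \rangle = \tau (a^* b).$
Thus $H$ is a $G$-Hilbert space,
and $\lambda \colon A \to L (H)$ is a unital equivariant homomorphism.
\end{ntn}

\begin{lem}\label{L:Dil}
Let $\varphi \colon A \to B$ be a unital equivariant homomorphism.
Then there is an invariant isometry $v \in H \otimes B$ such that
\begin{equation}\label{Eq:Int}
(\lambda (a) \otimes 1) v = v \varphi (a)
\end{equation}
for all $a \in A.$
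\end{lem}

\begin{proof}
For an orthonormal basis $(b_i)$ of~$H,$ set
\[
v = \sum_i b_i \otimes \varphi (b_i)^*.
\]
The first factor is linear in $b_i$ and the second is conjugate linear,
so $v$ does not depend on the basis.
We use three bases.
The basis $(g \cdot b_i)$ shows that $g \cdot v = v.$
For a unitary $u \in A,$
the basis $(u b_i)$ shows that
$(\lambda (u) \otimes 1) v \varphi (u)^* = v,$
which gives~(\ref{Eq:Int}) because the unitaries span~$A.$
Finally, the basis consisting of the elements
$d (l)^{- 1/2} e_{j, k}^{(l)}$ shows that
\[
v^* v
 = \varphi \Big( \sum_i b_i b_i^* \Big)
 = \varphi \Big( \sum_l \frac{1}{d (l)}
       \sum_{j, k = 1}^{d (l)} e_{j, j}^{(l)} \Big)
 = 1.
\qedhere
\]
\end{proof}

\begin{thm}\label{T:FD}
Every action of a compact group on a finite dimensional C*-algebra~$A$
is equivariantly semiprojective.
\end{thm}

\begin{proof}
Let $\varphi \colon A \to C_{\infty}$
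be a unital equivariant homomorphism,
and take $v$ from Lemma~\ref{L:Dil}.
The commutant $R$ of $\lambda (A)$ in $L (H)$
is an invariant unital C*-subalgebra.
By (\ref{Eq:Int}) and its adjoint,
$v v^*$ commutes with $\lambda (A) \otimes 1.$
Hence $v v^* \in R \otimes C_{\infty}.$
(Write it as $\sum_i x_i \otimes c_i$
with the $c_i$ linearly independent.)

Lift $v v^*$ to an invariant projection $q \in R \otimes C_m$
by Lemma~\ref{L:Lift}(\ref{L:Lift-Pj}).
Then Lemma~\ref{L:Lift}(\ref{L:Lift-Is})
lifts $v$ to an invariant isometry $w \in H \otimes C_n$
with $w w^* \in R \otimes C_n.$
Define $\psi \colon A \to C_n$ by
\[
\psi (a) = w^* (\lambda (a) \otimes 1) w.
\]
This map is linear, unital, and preserves adjoints.
It is multiplicative because $w w^*$ commutes with
$\lambda (A) \otimes 1.$
It is equivariant because $\lambda$ is equivariant and $w$ is invariant.
It lifts $\varphi$ because
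$v^* (\lambda (a) \otimes 1) v = \varphi (a).$
\end{proof}

\section{Quasifree actions on $\OA{d}$ and $E_d$}\label{Sec:Cuntz}

In this section we show that the result for finitely many generators
is a special case of Lemma~\ref{L:Lift}(\ref{L:Lift-Is}).
For $\OA{1} = C (S^1),$
the argument reduces to the one in Remark~3.14 of~\cite{Ph}.
We work with Hilbert spaces of isometries, as in~\cite{DR}.

\begin{dfn}\label{D:Fam}
Let $H$ be a $G$-Hilbert space and let $B$ be a unital $G$-algebra.
An \emph{$H$-family} in $B$
is an equivariant linear map $r \colon H \to B$
such that $r (\xi)^* r (\eta) = \langle \xi, \eta \rangle 1$
for all $\xi, \eta \in H.$
\end{dfn}

\begin{ntn}\label{N:QF}
Let $H$ be a $G$-Hilbert space of dimension
$d \in \{ 1, 2, \ldots, \infty \},$
with a countable orthonormal basis $(\delta_j).$
The algebra $E_d$ is the universal unital C*-algebra
on $d$ isometries $s_j$ with orthogonal ranges.
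We have $\OI = E_{\infty},$
while for finite $d$ the Cuntz algebra $\OA{d}$
is the quotient of $E_d$ by the relation $\sum_j s_j s_j^* = 1.$
On each of these algebras,
the \emph{quasifree action} associated with $H$ is given by
\[
g \cdot s_k = \sum_j \langle \delta_j, \, g \cdot \delta_k \rangle s_j.
\]
By the universal property,
the formula $r (\delta_j) = \varphi (s_j)$ identifies
unital equivariant homomorphisms $\varphi \colon E_d \to B$
with $H$-families $r$ in~$B.$
\end{ntn}

\begin{rmk}\label{R:Row}
Suppose $d$ is finite.
The \emph{row} of a linear map $r \colon H \to B$ is
\[
v = \big( r (\delta_1), \ldots, r (\delta_d) \big)
  \in L (H, \C) \otimes B,
\]
so that $r (\xi) = v (\xi \otimes 1).$
The entries of $v^* v$ are $r (\delta_j)^* r (\delta_k),$
and $g \cdot v$ is the row of
$\xi \mapsto g \cdot r (g^{-1} \cdot \xi).$
Therefore $r$ is an $H$-family
exactly when $v$ is an invariant isometry.
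Also, $v v^* = \sum_j r (\delta_j) r (\delta_j)^*.$
\end{rmk}

\begin{thm}\label{T:Cuntz}
For finite~$d,$
every quasifree action of a compact group on $E_d$ or on $\OA{d}$
is equivariantly semiprojective.
\end{thm}

\begin{proof}
By Remark~\ref{R:Row},
a unital equivariant homomorphism $E_d \to B$
is the same thing as an invariant isometry
$v \in L (H, \C) \otimes B,$
and it factors through $\OA{d}$ exactly when $v v^* = 1.$
Apply Lemma~\ref{L:Lift}(\ref{L:Lift-Is}) with $K = \C,$
prescribing $q = 1$ in the case of~$\OA{d}.$
\end{proof}

\section{Quasifree actions on $\OI$}\label{Sec:OI}

Here infinitely many generators must be lifted to the same~$C_n.$
We follow the plan of Blackadar's proof
that $\OI$ is semiprojective~\cite{Bl2}, as does~\cite{Ph}:
at each step, give up some of the lifted generators
in exchange for a larger number of new ones.
(See \cite{Sp} and~\cite{EK} for related results on graph algebras.)
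The exchange requires a unitary which lifts,
and in~\cite{Ph} it is found using K-theory.
We arrange instead that the generators gained
are \emph{orthogonal} to those given up.
The standard rotation between orthogonal equivalent projections
then does the job,
and it lifts because it is an exponential.

For $G$-Hilbert spaces $M$ and~$N,$
we write $N \precsim M$
if there is an equivariant linear isometry from $N$ into~$M.$

\begin{lem}\label{L:Exch}
Let $\kappa \colon D \to B$ be a surjective equivariant homomorphism
of unital $G$-algebras,
and let $s$ be an $H$-family in~$B.$
Let $F, M, N \subset H$ be mutually orthogonal
finite dimensional invariant subspaces
such that $N \precsim M \otimes F^{\otimes k}$ for some~$k.$
Let $r$ be an $(F \oplus M)$-family in $D$
which lifts $s |_{F \oplus M}.$
Then $r |_F$ extends to an $(F \oplus N)$-family in $D$
which lifts $s |_{F \oplus N}.$
\end{lem}

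\begin{proof}
The formula
\[
\mu \otimes \xi_1 \otimes \cdots \otimes \xi_k
  \mapsto r (\mu) r (\xi_1) \cdots r (\xi_k)
\]
defines an $(M \otimes F^{\otimes k})$-family in~$D.$
Restrict it to a copy of $N$ to get an $N$-family~$t.$
Let $v,$ $x,$ and $y$ be the rows of $r |_F,$ $t,$ and~$s |_N,$
and let $p$ be the invariant projection $v v^* \in D.$
The values of $t$ lie in the span of $r (M) D,$
so orthogonality of $F,$ $M,$ and~$N$ gives
\[
p x = 0,
\qquad
\kappa (p) y = 0,
\qquad {\mbox{and}} \qquad
y^* \kappa (x) = 0.
\]

Set $c = y \kappa (x)^*.$
By the first two equations,
$c$ is an invariant element of $\kappa (1 - p) B \kappa (1 - p).$
By Remark~\ref{R:Basic}(\ref{R:Basic-Av}),
it has an invariant lift $b \in (1 - p) D (1 - p).$
By the third equation,
$(c - c^*) \kappa (x) = y$ and $(c - c^*) y = - \kappa (x).$
Hence, for real~$\theta,$
\[
\exp \big( \theta (c - c^*) \big) \kappa (x)
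  = \cos (\theta) \kappa (x) + \sin (\theta) y.
\]
So $u = \exp \big( \frac{\pi}{2} (b - b^*) \big)$
is an invariant unitary in $D$ with $u p = p$ and $\kappa (u x) = y.$

Since $p x = 0,$
the map $\xi + \eta \mapsto r (\xi) + t (\eta),$
for $\xi \in F$ and $\eta \in N,$
is an $(F \oplus N)$-family.
Therefore so is
$\xi + \eta \mapsto u \big( r (\xi) + t (\eta) \big).$
This family agrees with $r$ on $F$ because $u p = p,$
and lifts $s$ on $N$ because $\kappa (u x) = y.$
\end{proof}

\begin{prp}\label{P:Crit}
Let $H = \bigoplus_{m = 0}^{\infty} H_m$
be a direct sum of nonzero finite dimensional $G$-Hilbert spaces.
Suppose that for every $m \geq 1$ there is $k$ such that
\[
H_m \oplus H_{m + 2} \precsim H_{m + 1} \otimes H_0^{\otimes k}.
\]
Then the quasifree action on $\OI$ associated with $H$
is equivariantly semiprojective.
\end{prp}

\begin{proof}
Let $s$ be an $H$-family in~$C_{\infty},$
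and set $F_m = H_0 \oplus \cdots \oplus H_{m - 1}.$
By Theorem~\ref{T:Cuntz},
the restriction of $s$ to $F_1 \oplus H_2$
lifts to a family $r_1$ in some~$C_n.$
We keep this $n$ fixed.

Suppose $r_m$ is a family in $C_n$
which lifts the restriction of $s$ to $F_m \oplus H_{m + 1}.$
Apply Lemma~\ref{L:Exch} to the quotient map $C_n \to C_{\infty},$ with
\[
F = F_m,
\qquad
M = H_{m + 1},
\qquad {\mbox{and}} \qquad
N = H_m \oplus H_{m + 2}.
\]
We get a family $r_{m + 1}$ in $C_n$
which agrees with $r_m$ on~$F_m$
and lifts the restriction of $s$ to
$F \oplus N = F_{m + 1} \oplus H_{m + 2}.$

The maps $r_m |_{F_m}$ obtained by induction
are contractive and extend one another,
and $\bigcup_m F_m$ is dense in~$H.$
Their common continuous extension is an $H$-family in $C_n$
which lifts~$s.$
\end{proof}

The decomposition in the next proof
is essentially the one in Lemma~4.11 of~\cite{Ph}.

\begin{thm}\label{T:OI}
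Every quasifree action of a finite group $G$ on $\OI$
is equivariantly semiprojective.
\end{thm}

\begin{proof}
Let $H$ be the $G$-Hilbert space defining the action.
Up to equivalence, $G$ has finitely many irreducible representations.
Let $V$ be the direct sum of one copy of each of those
which have infinite multiplicity in~$H.$
Then $0 < \dim (V) < \infty,$
and $H \cong W \oplus V \oplus V \oplus \cdots$
with $W$ finite dimensional.
Take $H_0 = W \oplus V \oplus V,$ and $H_m = V$ for $m \geq 1.$

The antisymmetric tensors in $V^{\otimes \dim (V)}$ form a line,
on which $G$ acts by a character.
So, for $k = \dim (V) \, \card (G),$
there is an invariant unit vector in $V^{\otimes k}.$
The two copies of $V$ in $H_0$
thus give two orthogonal invariant unit vectors in $H_0^{\otimes k}.$
Hence $V \oplus V \precsim V \otimes H_0^{\otimes k},$
and Proposition~\ref{P:Crit} applies.
\end{proof}

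This completes the proof of Phillips' theorem.
Problem~4.17 of~\cite{Ph} asks
whether Theorem~\ref{T:OI} extends to all compact groups,
and the regular representation of $S^1$ is offered there as a test case.
The test case has a positive answer, but the problem has a negative one.

\begin{exa}\label{E:Reg}
The quasifree action associated with
the regular representation of $S^1$
is equivariantly semiprojective.
Let $\chi_j$ be the one dimensional representation
$\zeta \mapsto \zeta^j.$
Take $H_0 = \chi_{-1} \oplus \chi_0 \oplus \chi_1,$
and $H_m = \chi_{- m - 1} \oplus \chi_{m + 1}$ for $m \geq 1.$
Then
$H_{m + 1} \otimes H_0 \cong H_m \oplus H_{m + 1} \oplus H_{m + 2}$
for $m \geq 1,$
so Proposition~\ref{P:Crit} applies.
\end{exa}

\begin{exa}\label{E:Gauge}
The gauge action of $S^1$ on~$\OI,$
given by $\zeta \cdot s_j = \zeta s_j,$
is quasifree but not equivariantly semiprojective.
Let $C$ be the universal unital C*-algebra
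on contractions $x_1, x_2, \ldots,$
with the action $\zeta \cdot x_j = \zeta x_j.$
Let $J_n$ be the ideal generated by the elements
$x_j^* x_k - \delta_{j, k} 1$ for $j, k \leq n.$
Then $C_{\infty} = \OI.$

Suppose the identity map lifts equivariantly to~$C_n.$
We may assume $n \geq 2.$
Compose the lift with the equivariant homomorphism $C_n \to \OA{n}$
which sends $x_j$ to $s_j$ for $j \leq n$ and to $0$ for $j > n.$
We get isometries $t_1, t_2, \ldots \in \OA{n}$ with orthogonal ranges
such that $\zeta \cdot t_j = \zeta t_j.$
The fixed point algebra of the gauge action on $\OA{n}$
is the UHF algebra of type $n^{\infty},$
and its tracial state takes the value $\frac{1}{n}$ on $s_1 s_1^*$
(see~\cite{Cu}).
The invariant partial isometries $t_j s_1^*$ show that
each of the infinitely many orthogonal projections $t_j t_j^*$
also has trace $\frac{1}{n},$ which is impossible.
\end{exa}

\begin{pbm}
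For which unitary representations of an infinite compact group
is the associated quasifree action on $\OI$
equivariantly semiprojective?
\end{pbm}

\end{document}
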